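\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dD}{\mathrm{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Mo}{M_{\mathrm{orb}}}
\newcommand{\Hess}{\operatorname{Hess}}

\title{Strings in Singular Space-Times and\\ the Orbifold Criterion for Their Cauchy Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a classical string can propagate through the singularities of a leaf space $Q=M/\cF$. Let $\cF$ be a singular Riemannian foliation of a complete manifold, with an $H$-flux that descends to $Q$. We prove that the Cauchy problem is globally well posed if and only if $Q$ is locally a Riemannian orbifold. Otherwise it fails in two ways. There are smooth initial data for which the gauged sigma model has no global smooth solution. Moreover, the evolution on the orbifold part of $Q$ has no continuous extension, so that no other functional can repair the failure. Flux along the leaves can remove both obstructions: the universal gauge theory has global smooth solutions whenever the lift of $\cF$ to $TM\oplus T^*M$ has constant rank, however singular $\cF$ is.
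\end{abstract}

\tableofcontents

\section{Introduction}

The equation of motion of a string presupposes a smooth target. The familiar exception is an orbifold \cite{DHVW}, where one solves the equation on local covers. Chatzistavrakidis, Deser, Jonke and Strobl \cite{CDJS} proposed a way to reach far more singular targets. They write the target as the leaf space $Q=M/\cF$ of a singular foliation, and replace the sigma model on $Q$ by a gauge theory on $M$ whose action is smooth everywhere. They found conditions for this theory to exist and to reproduce the sigma model on the regular part of $Q$. The passage of a string through a singularity was examined in one example, the half-line $\R^2/SO(2)$.

Whether such a theory tells a string how to cross a singularity is a question about its Cauchy problem. For point particles there is no difficulty: the horizontal geodesic flow descends to the leaf space of every singular Riemannian foliation \cite{AT,LT}. We show that strings behave differently. Our main result, Theorem \ref{main}, concerns foliations of complete Riemannian manifolds with an $H$-flux that descends to $Q$. It says that the following are equivalent:
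\begin{itemize}
\item $Q$ is locally a Riemannian orbifold;
\item the string evolution on the orbifold part of $Q$ extends continuously to all smooth initial data that avoid the singular leaves;
\item the gauge theory has a global smooth solution for all such data.
\end{itemize}
The first two conditions make sense, and are equivalent, whether or not a gauge theory exists. Thus the obstruction belongs to $Q$, and not to the functional chosen to describe it.

Section \ref{setting} explains the mechanism in an example, fixes the setting, and lists the results on foliations that we use.

Section \ref{positive} contains the existence results. The gauge theory of \cite{CDJS} is specified by a lift $\sigma\colon E\to TM\oplus T^*M$ of the anchor. Theorem \ref{constant} shows that its Cauchy problem is globally well posed whenever $\sigma$ has constant rank. The anchor may drop rank arbitrarily, and the flux is unrestricted. The orbifold case is then reduced to this one.

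Section \ref{negative} is the core of the paper. Near a non-orbifold point we construct smooth data whose evolution blows up. We then construct two families of smooth strings with the same limiting initial data and different limiting futures. The main tool for the latter is a monotonicity formula, Lemma \ref{mono}, which carries an effect from an arbitrarily small scale to a fixed one. Section \ref{examples} gives examples and states what remains open.

The gauging of foliations without symmetry goes back to Kotov and Strobl \cite{KS1,KS2}. \v Severa and Strobl \cite{SS} described the reduced phase space for lifts of constant rank. Fixed points in coset models are studied, from other points of view, in \cite{EGR,OZ}. For smooth targets, global existence in $1+1$ dimensions is classical \cite{Gu,GV}, see also \cite{KT}, and the proof of Theorem \ref{constant} adapts that argument. On the geometric side we rely on the theorem of Lytchak and Thorbergsson \cite{LT} that curvature explodes exactly at the non-orbifold points, and on Lytchak's resolution \cite{Ly}. We know of no earlier criterion for the Cauchy problem in this class of singular targets.

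\section{Orientation and Setting}\label{setting}

Consider a straight string at rest through the origin of $\C^2$, and divide by the diagonal action of $U(1)$. The quotient is the cone over a $2$-sphere of radius $\frac12$. The two halves of the string project to the same ray, so the string is folded and hooked on the tip. Nearby straight strings miss the tip by a distance $\ve$ and pass through a region of curvature of order $\ve^{-2}$. We will see that a push of size $\ve$ unhooks such a string. It then retracts at a speed that does not depend on $\ve$. As $\ve\to0$ the push disappears from the initial data, but its effect remains. On the half-line $\R^2/SO(2)$ there is no such curvature, and the fold cannot be undone.

\medskip

The worldsheet is $\Sigma=[0,\infty)\times S^1\ni(t,x)$. We use null coordinates $u=(t+x)/2$ and $v=(t-x)/2$, with $*\dd u=-\dd u$ and $*\dd v=\dd v$, and we translate them when convenient. The \emph{past} of a point is the closed triangle bounded by the two null lines through it and the initial line.

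Let $(M,g)$ be a Riemannian manifold and $H$ a closed $3$-form. Let $\sigma=\rho\oplus\alpha\colon E\to TM\oplus T^*M$ be a bundle map, with components $\rho_a\oplus\alpha_a$ in a local frame. For $X\colon\Sigma\to M$ and $A\in\Omega^1(\Sigma,X^*E)$ put $\dD X=\dd X-\rho(A)$. The action of \cite{CDJS} is
\begin{equation}\label{action}
S[X,A]=\int_\Sigma\Big(\tfrac12 g_{ij}\,\dD X^i\wedge*\dD X^j+A^a\wedge\alpha_a+\tfrac12(\iota_{\rho_a}\alpha_b)A^a\wedge A^b\Big)+\int H .
\end{equation}
We call it a \emph{gauging} if $\sigma$ has isotropic, involutive image and $S$ is invariant under transformations
\begin{equation}\label{gauge}
\delta X=\rho_a\epsilon^a,\qquad
\delta A^a=\dd\epsilon^a+\big(C^a_{bc}A^b+\omega^a_{ci}\,\dD X^i+\phi^a_{ci}*\!\dD X^i\big)\epsilon^c .
\end{equation}
A gauging is \emph{basic} if $\alpha=0$ and $\phi=0$. By \cite[Sec.~4.2]{CDJS}, invariance then amounts to
\begin{equation}\label{killing}
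\mathcal L_{\rho_a}g=\omega^b_a\vee\iota_{\rho_b}g,\qquad \iota_{\rho_a}H=0 .
\end{equation}
In this case the foliation $\cF$ generated by $\rho$ is a \emph{singular Riemannian foliation}: a geodesic orthogonal to one leaf is orthogonal to every leaf it meets \cite{KS2,NS}. Every regular Riemannian foliation has a basic gauging with $E=T\cF$ \cite{KS1}.

\medskip

Now let $\cF$ be any singular Riemannian foliation. Vectors tangent to the leaves are \emph{vertical}, and vectors orthogonal to them are \emph{horizontal}. Assume that $H$ is \emph{basic}, that is, annihilated by vertical vectors. The leaves of maximal dimension form an open dense set $M_0$, which is locally a Riemannian submersion.

We write $\nabla$ and $R$ for the Levi-Civita connection and curvature of the local quotients, and $K(p,q)=\langle R(p,q)q,p\rangle$. The corresponding objects of $g$ carry a superscript $M$. For horizontal fields let $\cO(Y,Z)$ be the vertical part of $\nabla^M_YZ$. This tensor is antisymmetric, and O'Neill's formula \cite{ON} reads
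\begin{equation}\label{oneill}
K(p,q)=K^M(p,q)+3|\cO(p,q)|^2 .
\end{equation}
On horizontal vectors $\nabla H$ agrees with $\nabla^MH$, so it is locally bounded on $M$.

Let $p$ and $q$ be the horizontal parts of $\partial_uX$ and $\partial_vX$. The string equation on the local quotients is
\begin{equation}\label{string}
\nabla_vp=\nabla_uq=h,\qquad h:=\tfrac12H(p,q,\cdot)^\sharp .
\end{equation}
Over $M_0$, the field equations of a basic gauging say that $\dD X=p\,\dd u+q\,\dd v$ and that \eqref{string} holds \cite[Sec.~3.3]{CDJS}. Equation \eqref{string} is invariant under separate reparametrizations of $u$ and $v$, and it implies $\partial_v|p|=\partial_u|q|=0$.

We use four known results.
\begin{description}
\item[(F1) Local model] (\cite[Ch.~6]{Mo}, \cite[Sec.~2]{LT}, \cite[Sec.~3]{MR}). Fix $x_0\in M$ and a small piece $P$ of its leaf. The nearby leaves of the same dimension form a submanifold $N$, and all other nearby leaves have larger dimension. Let $\nu$ and $W\subset\nu$ be the normal spaces of $P$ and $N$ at $x_0$. There is a chart with values in $T_{x_0}M$, with differential the identity at $x_0$ and inverse to $\exp$ on $\nu$, in which $\cF$ is a product. One factor is the foliation of $T_{x_0}N$ by translates of $T_{x_0}P$. The other is a foliation of $W$ that is invariant under homotheties. The rescaled metrics $g^\lambda_\xi:=g_{\lambda\xi}$ depend smoothly on $\lambda\in[0,1]$, the metric $g^0$ is flat, and $\cF$ is Riemannian for each of them. The distances $r$ to $P$ and $r_N$ to $N$ are constant along the leaves in the chart.

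\item[(F2) Orbifold points] (\cite[Thm.~1.4 and its proof]{LT}). The O'Neill tensor $\cO^0$ of $g^0$ vanishes identically if and only if a neighbourhood of $x_0$ has a Riemannian orbifold as its leaf space. We write $\Mo\supset M_0$ for the open set of such points. If $M$ is complete and the leaves are closed, $\Mo$ is the preimage of the orbifold part of $Q$.

\item[(F3) Resolution] (\cite[Thm.~1.1 and its proof]{Ly}). Over $\Mo$, the closure $\hat M$ of the set of horizontal spaces of $M_0$ in the Grassmann bundle is a submanifold. It carries a metric and a regular Riemannian foliation $\hat\cF$. The projection $\pi\colon\hat M\to\Mo$ is proper and $1$-Lipschitz, maps leaves to leaves, preserves transverse lengths, and is a diffeomorphism over $M_0$.

\item[(F4) Holonomy] (a consequence of equifocality \cite{AT}, \cite[Sec.~4]{LT}). Let $M$ be complete. The distance to $M\setminus M_0$ is constant along leaves. The holonomy of a leafwise path starting in a fixed compact subset of $M_0$ is defined on a transversal ball whose radius does not depend on the path.
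\end{description}

By (F3), $\dd\pi$ maps horizontal vectors isometrically to horizontal vectors, and we identify them. Identities between smooth objects on $\hat M$ can be checked on the dense set $\pi^{-1}(M_0)$. In this way one sees that horizontal geodesics of $\hat M$ project to geodesics of $M$. One also sees that, for a function $f$ constant along leaves, every solution of \eqref{string} in $\hat M$ satisfies
\begin{equation}\label{fuv}
\partial_u\partial_v(f\circ X)=\Hess f(p,q)+\langle\nabla f,h\rangle .
\end{equation}

\begin{defn}\label{def}
A \emph{regular datum} is a smooth loop $X_0$ in $M_0$ together with a smooth horizontal field $q_0$ along it, the initial value of $q$. An \emph{orbifold string} is a map $X=\pi\circ\hat X$, where $\hat X$ is a smooth solution of \eqref{string} in $\hat M$ with $\partial_v\hat X$ horizontal.

The string evolution is \emph{deterministic} if one can assign a map $X\colon\Sigma\to M$ to every regular datum so that, for each point of $\Sigma$:
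\begin{itemize}
\item the value of $X$ there depends continuously on the datum, in the $C^\infty$ topology;
\item this value is that of the orbifold string, whenever the latter exists on the past of the point.
\end{itemize}
\end{defn}

Horizontality of $\partial_v\hat X$ only fixes the gauge. Determinism is a weak requirement, since no equation at all is imposed at the non-orbifold points.

\section{Global Propagation}\label{positive}

\subsection{Gaugings with a lift of constant rank}

In this subsection \eqref{action} is an arbitrary gauging. Put $p=\dD_uX$, $q=\dD_vX$ and $\sigma_\pm=\rho\pm\alpha^\sharp\colon E\to TM$. Isotropy gives
\begin{equation}\label{norm}
|\sigma_\pm e|^2=|\rho e|^2+|\alpha e|^2 .
\end{equation}
Apart from the Wess--Zumino term, the Lagrangian density is
\[
g(p,q)+\alpha(A_u)(\partial_vX)-\alpha(A_v)(\partial_uX)+\alpha(A_v)(\rho A_u).
\]
Varying $A_v$ and $A_u$ gives the constraints
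\begin{equation}\label{constraints}
J^+:=\sigma_+^*p=0,\qquad J^-:=\sigma_-^*q=0 .
\end{equation}

Fix a connection on $E$, use it to differentiate $A$ and to vary $X$, and put $F=\partial_uA_v-\partial_vA_u$. Let $\sB$ stand for any expression that is bilinear in $(\partial_uX,A_u)$ and $(\partial_vX,A_v)$, with coefficients smooth in $X$. Varying $X$ gives
\[
\nabla^M_uq+\nabla^M_vp=\alpha^\sharp F+\sB .
\]
The identity $\nabla^M_u\partial_vX=\nabla^M_v\partial_uX$ reads $\nabla^M_vp-\nabla^M_uq=\rho F+\sB$. So the $X$-equation is equivalent to either of
\begin{equation}\label{Xeq}
2\nabla^M_vp=\sigma_+F+\sB,\qquad 2\nabla^M_uq=-\sigma_-F+\sB .
\end{equation}
Only the first term of \eqref{action} involves the worldsheet metric. Conservation of the stress tensor therefore gives $\partial_v|p|^2=\partial_u|q|^2=0$ on solutions.

Suppose now that $\sigma$ has constant rank. Choose a complement $E'$ of $\ker\sigma$, and let the connection preserve the splitting. We work in the gauge $A_v=0$, $A_u\in E'$. \emph{Cauchy data} consist of $X$, $\partial_vX$ and $A_u$ on the initial line. \emph{Characteristic data} consist of $X$ on a line $u=u_0$ and of $(X,A_u)$ on a line $v=v_0$. Both are required to satisfy those constraints \eqref{constraints} that they determine.

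\begin{theorem}\label{constant}
Let \eqref{action} be a gauging for which $\sigma$ has constant rank. Smooth Cauchy or characteristic data determine a unique smooth local solution in this gauge. It depends continuously on the data in $C^\infty$, and it continues as long as $X$ stays in a compact subset of $M$. If $(M,g)$ is complete, the solution is global.
\end{theorem}

\begin{proof}
We first replace the constraints by the single equation $\partial_v(J^+|_{E'})=0$, with a covariant derivative. By the first equation of \eqref{Xeq} it reads $\sigma_+^*\sigma_+F=\sB$ on $E'$. By \eqref{norm} the operator $\sigma_+^*\sigma_+$ is invertible on $E'$, even where $\rho$ degenerates. Since $F=-\partial_vA_u$, this equation and the $X$-equation are together equivalent to a system
\begin{equation}\label{semilinear}
\nabla^M_v\partial_uX=\nabla^M_u\partial_vX=\sB,\qquad \partial_vA_u=\sB ,
\end{equation}
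where $\sB$ is now bilinear in $(\partial_uX,A_u)$ and $\partial_vX$.

This system is semilinear, and integration along characteristics gives the standard local theory \cite{Gu}. There is a unique smooth solution, depending continuously on the data. It continues while $X$ stays in a compact set and $\partial_uX$, $\partial_vX$, $A_u$ stay bounded, because the higher derivatives satisfy linear equations.

Next we recover the constraints. We have $J^+=0$ by construction. The Noether identity for \eqref{gauge} expresses $\partial_uJ^-+\partial_vJ^+$ linearly in $J^+$, $J^-$ and the $X$-equation. So $J^-$ obeys a linear homogeneous ODE in $u$. It vanishes initially, hence everywhere. All field equations therefore hold.

Finally, $|\partial_vX|=|q|$ does not depend on $u$ and is bounded by the data. If $X$ stays in a compact set, \eqref{semilinear} is a linear ODE in $v$ for $(\partial_uX,A_u)$ with bounded coefficients, so these fields stay bounded too. The bound on $|\partial_vX|$ also keeps $X$ in a bounded set for finite times, which proves the last claim.
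\end{proof}

Applied to $\hat M$ with $E=T\hat\cF$, the theorem gives local existence, uniqueness and continuous dependence for orbifold strings. Since $\pi$ is proper, such a string continues as long as it stays in a compact subset of $\Mo$. The same statements hold in a local quotient, where $E=0$.

\subsection{The case of an orbifold quotient}

\begin{prop}\label{orbifold}
Let $M$ be complete and $M=\Mo$. Every regular datum has a global orbifold string $X$, which depends continuously on the datum in $C^\infty$. For every basic gauging of $\cF$ there is a smooth gauge field $A$ such that $(X,A)$ solves the field equations on all of $\Sigma$.
\end{prop}

\begin{proof}
The manifold $\hat M$ is complete by (F3), so the first claim follows from Theorem \ref{constant}.

The flow of $\rho_a$ preserves $\cF$. It therefore preserves the closure of the set of conormal spaces of regular leaves, which $g$ identifies with $\hat M$. So $\rho_a$ lifts to a smooth vector field $\hat\rho_a$ on $\hat M$. By density these lifts define a bundle map $\hat\rho\colon\pi^*E\to T\hat\cF$.

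We claim that $\hat\rho$ is onto. Let $Y$ be a local horizontal field on $\hat M$ that projects to a local quotient. Over $M_0$ the bracket $[Y,\rho_a]$ is vertical. For vertical $Z$, Eq.~\eqref{killing} gives
\[
g([Y,\rho_a],Z)=(\mathcal L_{\rho_a}g)(Y,Z)=\omega_a^b(Y)\,g(\rho_b,Z).
\]
Hence $[Y,\hat\rho_a]=\omega^b_a(Y)\hat\rho_b$ wherever $Y$ is defined, and the rank of $\hat\rho$ is constant along the flow of $Y$. Every point of $\hat M$ is joined by such a flow line to a point over $M_0$, where $\hat\rho$ is onto. This proves the claim.

Fix a smooth right inverse of $\hat\rho$. Let $A_u$ be its value on the vertical part of $\partial_u\hat X$, and put $A_v=0$. The field equations then hold wherever $X\in M_0$. At any other point of $\Sigma$, perturb the Cauchy data on the time slice through that point so that it is mapped into $M_0$. The perturbed solutions satisfy the field equations at this point and converge to $(X,A)$ in $C^\infty$. So $(X,A)$ satisfies them too.
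\end{proof}

\section{Beyond Orbifolds---Breakdown of the Cauchy Problem}\label{negative}

\subsection{The geometry near a non-orbifold point}

Assume that $M\ne\Mo$. Among the points outside $\Mo$ choose $x_0$ on a leaf of maximal dimension. We use the notation of (F1) on a small neighbourhood $U$ of $x_0$. By the choice of $x_0$, we have $U\setminus N\subset\Mo$.

By (F2) there are a regular unit vector $z\in W$ and $g^0$-horizontal vectors $y,w\in W$ at $z$ with
\begin{equation}\label{nonpolar}
\cO^0_z(y,w)\neq0 .
\end{equation}
The radial vector is horizontal and lies in the kernel of $\cO^0$. So we may take $z,y,w$ orthonormal.

We fix a small $T>0$ such that $U$ contains the ball of radius $10T$ about $x_0$. We also fix a smooth nondecreasing function $\psi$ with $\psi(u)=0$ for $u\ge0$ and $u\le\psi(u)\le u+T/4$ for $u\le0$. Constants $C$ may change from line to line.

\begin{lemma}\label{curv}
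For each $c>0$ there is a constant $C$ such that $|R|\le Cr^{-2}$ and $|\nabla R|\le Cr^{-3}$ on the part of $\hat M$ near $x_0$ where $r_N\ge c\,r$.
\end{lemma}

\begin{proof}
Both norms are constant along leaves. So it suffices to consider points $\lambda\xi$, with $\xi$ in a compact set of unit vectors of $\nu\setminus T_{x_0}N$. After rescaling, we must bound the transverse curvature of $g^\lambda$ and its derivative at $\xi$, uniformly for $0\le\lambda\le\lambda_0$.

Take the resolution for $g^{\lambda_0}$ over a neighbourhood of this compact set. By means of $\dd\pi$ and the metrics, its conormal bundle maps smoothly and fibrewise injectively to the cotangent bundle. Over the regular part this map is the tautological one. Pulling back $(g^\lambda)^{-1}$ thus extends the transverse metrics of all the $g^\lambda$ to a smooth family on one resolution. The bounds follow because $\pi$ is proper.
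\end{proof}

\subsection{Blow-up in the gauge theory}

\begin{prop}\label{blowup}
Let $M$ be complete and $M\neq\Mo$. There is a regular datum for which no basic gauging of $\cF$ has a smooth solution $(X,A)$ on all of $\Sigma$.
\end{prop}

\begin{proof}
We construct a solution of \eqref{string} in the regular part along which $K$ is unbounded.

\emph{Step 1: the construction.} Take a small disc through $z$ in the unit sphere of $\nu$, of dimension complementary to the leaf and orthogonal to it at $z$. The cone $\cC$ over this disc, truncated at a small radius, is a transversal. Its transverse metric is $\bar g=\dd r^2+r^2\beta_r$, where $\beta_r$ is induced by $g^r$ and is smooth up to $r=0$. So on $\cC$
\begin{equation}\label{cone}
|R|\le Cr^{-2},\qquad \Hess r=r^{-1}(\bar g-\dd r^2)+O(1).
\end{equation}

Let $\gamma(v)=-vz$ for $v<0$. Choose an orthonormal frame along $\gamma$ whose vectors solve $\nabla_vY=\frac12H(Y,\dot\gamma,\cdot)^\sharp$. In the rescaled coordinate basis of the cone this ODE has bounded coefficients. So the frame has a limit as $v\to0$, and we arrange that its first three vectors tend to $z,y,w$. The first vector is then $-\dot\gamma$. Put
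\[
s=e^{-1/u}\quad(u>0),\qquad \kappa(s)=(0,\cos\log s,\sin\log s,0,\dots,0).
\]
Let $c(s)$ be the curve starting at $\gamma(-T)$ whose velocity has components $\kappa(s)$ in the frame transported in parallel along $c$. As a function of $u$ it is smooth, and constant to infinite order at $u=0$.

Let $\bar X$ solve \eqref{string} in $\cC$, with $\bar X=\gamma$ on $u=0$ and $\bar X=c$ on $v=-T$. In the coordinates $(s,v)$ we have $|p|=|q|=1$. Hence $\bar X(s,v)$ lies within distance $s$ of $\gamma(v)$. For a large constant $\Lambda$, the solution therefore exists on the region $s\le|v|/\Lambda$, $-T\le v<0$. It continues smoothly to $u\le0$ as $\gamma(v+\psi(u))$.

\emph{Step 2: growth of $K$.} Extend the frame by parallel transport along the $s$-lines, and write all vectors in components. Then $\partial_sq=h$, and
\[
\partial_vp=\big(\tfrac12H(\cdot,q,\cdot)^\sharp-\Gamma\big)p ,
\]
where the connection matrix $\Gamma$ satisfies $\partial_s\Gamma=R(p,q)$. The matrix in parentheses vanishes at $s=0$, and its $s$-derivative is $O(v^{-2})$. Integrating from $v=-T$ gives
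\[
p=\kappa(s)+O(s/|v|),\qquad q=(-1,0,\dots,0)+O(s).
\]
Let $n=\nabla r$. By \eqref{cone}, first $n=(1,0,\dots,0)+O(s/|v|)$, and then $\partial_sn=\kappa/|v|+O(s/v^2+1)$. Thus
\[
q+n=\frac1{|v|}\int_0^s\kappa+O(s^2/v^2+s).
\]
The constants in these estimates do not depend on $\Lambda$.

Take $u_j=1/(2\pi j)$, $s_j=e^{-2\pi j}$ and $v_j=-\Lambda s_j$. At these points
\[
p=(0,1,0,\dots)+O(\Lambda^{-1}),\qquad q+n=\frac1{2\Lambda}(0,1,-1,0,\dots)+O(\Lambda^{-2}+s_j).
\]
Rescale by $|v_j|^{-1}$ and let $j\to\infty$. The metric converges smoothly to the transverse metric of $g^0$. The base point and the frame stay within $O(\Lambda^{-1})$ of $z$ and $(z,y,w,\dots)$. In the flat model $K^0(p,q)=3|\cO^0(p,q+n)|^2$. Therefore
\[
\liminf_{j\to\infty}v_j^2K(p,q)\ge\frac3{4\Lambda^2}\Big(|\cO^0_z(y,w)|^2-\frac C\Lambda\Big).
\]
By \eqref{nonpolar} we can fix $\Lambda$ so that this is positive. Since $\dd s/\dd u=s/u^2$, we obtain
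\begin{equation}\label{Kblow}
K(\partial_u\bar X,\partial_v\bar X)(u_j,v_j)\ge\mathrm{const}\cdot u_j^{-4}\longrightarrow\infty .
\end{equation}

\emph{Step 3: the contradiction.} Restrict $\bar X$ to the segment $u+v=-T/2$, $-T\le u\le u_*$, with $u_*>0$ small. This gives smooth data in $\cC\subset M_0$. For large $j$, the pasts of the points $(u_j,v_j)$ meet this line in a fixed compact interval interior to the segment. Compose the data with a smooth map from $S^1$ to the segment that is the identity on this interval. The result is a regular datum.

Suppose that $(X,A)$ is a smooth solution with this datum. While $X$ stays in $M_0$, its local projections solve \eqref{string}. By uniqueness, $X$ is then related to $\bar X$ by a continuous family of holonomy transformations. By (F4) this persists on the past of each $(u_j,v_j)$: the map $X$ keeps the same distance from $M\setminus M_0$ as $\bar X$, and the holonomy germs have uniform size. Holonomy is transversally isometric, so \eqref{Kblow} holds for $K(\dD_uX,\dD_vX)$ as well.

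Now write $p=\dD_uX$ and $q=\dD_vX$, and let $V$ be a vector field in the image of $\rho$. Differentiating $g(V,p)=0$ at a point where $X\in M_0$ gives
\[
0=g(V,\nabla^M_vp)-g(V,\cO(q,p))+A^a_v\,g(\nabla^M_V\rho_a,p).
\]
Here we used $\partial_vX=q+A^a_v\rho_a$ and the fact that $[\rho_a,V]$ is vertical. Hence
\[
|\cO(q,p)|\le|\nabla^M_vp|+\textstyle\sum_a|A^a_v|\,|\nabla^M\rho_a|\,|p| ,
\]
and the right-hand side is bounded near $(u,v)=(0,0)$. By \eqref{oneill}, so is $K(p,q)$. This contradicts \eqref{Kblow}.
\end{proof}

\subsection{A monotonicity formula}

For a string with $|p|=|q|=1$ in positive null coordinates $(a,b)$, put
\[
G(a,b)=\frac{r(X(a,b))^2-(a-b)^2}{ab}.
\]
If $X$ is a flat plane through the tip of a cone, parametrized linearly, then $G=2+2\langle p,q\rangle$. In general $G$ plays the role that the comparison angle has in Toponogov's theorem.

\begin{lemma}\label{mono}
Let $X$ be an orbifold string in $U\setminus N$ with $|p|=|q|=1$, defined on $[\lambda,\lambda+\tau]^2$. Assume $\lambda>0$, $\tau\le1$ and $r(X(\lambda,\lambda))\le2\lambda$. Then
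\[
G(\lambda+\tau,\lambda+\tau)\ge G(\lambda+\tau,\lambda)+G(\lambda,\lambda+\tau)-G(\lambda,\lambda)-C\tau ,
\]
where $C$ depends only on $g$ and $H$ near $x_0$.
\end{lemma}

\begin{proof}
Let $f=r^2/2$, and let $\perp$ denote the part of a vector orthogonal to $\nabla r$. The form $\Hess f-g$ annihilates $\nabla r$. It is smooth and vanishes on the normal bundle of $P$. Horizontal vectors lie within $O(r)$ of this bundle, because vertical vector fields span $TP$. So $\Hess f-g$ is $O(r)$ on horizontal vectors. Also $\langle\nabla f,h\rangle=\frac r2H(p^\perp,q^\perp,\nabla r)$. Equation \eqref{fuv} therefore gives
\[
\partial_a\partial_bf=\langle p,q\rangle+\Delta,\qquad|\Delta|\le Cr\,|p^\perp|\,|q^\perp| .
\]
Put $Z=ap+bq-\nabla f$. Using $|\nabla f|^2=2f$, we compute
\begin{align*}
a^2b^2\,\partial_a\partial_bG&=2ab\,\partial_a\partial_bf-2a\,\partial_af-2b\,\partial_bf+2f+a^2+b^2\\
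&=|Z|^2+2ab\,\Delta .
\end{align*}

Suppose that $a\ge b$; the other case is symmetric. Then $r\le a+b\le2a$. From $Z^\perp=ap^\perp+bq^\perp$ we get $a|p^\perp|\le|Z|+b$. Thus $|\Delta|\le2C(|Z|+b)$, and
\[
\partial_a\partial_bG\ge\frac{|Z|^2}{a^2b^2}-4C\frac{|Z|}{ab}-\frac{4C}a\ge-4C^2-\frac{4C}{\max(a,b)} .
\]
The integral of $1/\max(a,b)$ over the square is at most $2\tau$. Integrating proves the claim.
\end{proof}

\subsection{Two futures for one initial string}

\begin{prop}\label{fork}
Let $M\ne\Mo$. There are a point $\zeta_*\in\Sigma$ and two families of regular data with the following properties as $\ve\to0$. Both families converge in $C^\infty$ to the same regular datum. Their orbifold strings $X_\ve$ and $X'_\ve$ exist on the past of $\zeta_*$ and stay in $U$ there. Moreover,
\[
X'_\ve(\zeta_*)\to x_0,\qquad\liminf r(X_\ve(\zeta_*))>0 .
\]
\end{prop}

\begin{proof}
\emph{Step 1: geodesics that just miss $N$.} Let $e$ be the unit vector in the direction of $-(z+\vartheta y)$, with $\vartheta>0$ so small that $-e$ is regular. Then $e$ is $g^0$-horizontal at $z$, and the line $z+\R e$ misses the origin. By \eqref{nonpolar}, the number $K^0_z(w,e)$ is positive; call it $3k$. In this proof $\gamma(v)=\exp(ve)$. This geodesic is regular for $v<0$, and $r_N(\gamma(v))=|v|$.

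Let $e_\ve$ and $w_\ve$ be the normalized horizontal projections of $e$ and $w$ at $\ve z$. By (F1) they are smooth in $\ve\ge0$. So are the geodesics $\gamma_\ve$ with $\gamma_\ve(0)=\ve z$ and $\dot\gamma_\ve(0)=e_\ve$, and $\gamma_0=\gamma$. For some $c_0\in(0,1]$ and all small $\ve$,
\begin{equation}\label{miss}
r_N(\gamma_\ve(v))\ge2c_0(\ve+|v|),\qquad|v|\le3T .
\end{equation}
Indeed, when $|v|/\ve$ is large this follows from $d(\gamma_\ve(v),\gamma(v))\le C\ve$. When $|v|/\ve$ is bounded, it follows from convergence to the line $z+\R e$ after rescaling. In particular $\gamma_\ve$ lifts to $\hat M$.

All the $\gamma_\ve$ have unit speed, so their variation field has constant tangential component. Since $\nabla r_N=\pm\dot\gamma$ at $\gamma(\pm T)$, this gives
\begin{equation}\label{firstvar}
r_N(\gamma_\ve(T))+r_N(\gamma_\ve(-T))=2T+O(\ve^2).
\end{equation}

\emph{Step 2: a small push.} Transport $w_\ve$ along $\gamma_\ve$ from $v=0$ to $v=-T$ by the equation $\nabla_vp=\frac12H(p,\dot\gamma_\ve,\cdot)^\sharp$. Let $c(s)$, for $0\le s\le s_1:=\eta\ve$, be the horizontal geodesic with the resulting initial vector. The constant $\eta\le c_0$ is chosen below.

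Let $X(s,v)$ be the orbifold string with $X(0,v)=\gamma_\ve(v)$ and $X(s,-T)=c(s)$. It has $|p|=|q|=1$, so $r$ and $r_N$ are $1$-Lipschitz in each variable. By \eqref{miss},
\[
c_0(\ve+|v|)\le r_N\le r\le2(\ve+|v|)
\]
on the strip $0\le s\le s_1$, $|v|\le T$. Its $v$-lines have length $2T$ and stay in $U$. So the string exists on this strip, and Lemma \ref{curv} applies there.

Put $p'=\nabla_sp$ and $q'=\nabla_vq$. They vanish on $v=-T$ and on $s=0$, respectively, and satisfy
\[
\nabla_vp'=R(q,p)p+\nabla_sh,\qquad\nabla_sq'=R(p,q)q+\nabla_vh .
\]
We have $|\nabla_sh|\le C(1+|p'|)$ and $|\nabla_vh|\le C(1+|q'|)$. Gronwall's inequality gives
\begin{equation}\label{pq}
|p'|\le\frac C\ve,\qquad|q'|\le\frac{Cs}{(\ve+|v|)^2},
\end{equation}
with $C$ independent of $\eta$ and $\ve$.

Let $m=\langle p,q\rangle$. Since $h$ is orthogonal to $p$ and $q$, we have $\partial_vm=\langle p,q'\rangle$ and $\partial_sm=\langle p',q\rangle$. Differentiating once more,
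\begin{equation}\label{m}
\partial_s\partial_vm=K(p,q)-|h|^2+\langle p',q'\rangle .
\end{equation}
By \eqref{oneill}, $K(p,q)\ge-C$ everywhere. At $(0,0)$ we have $p=w_\ve$ and $q=e_\ve$, so $K(p,q)\ge2k/\ve^2$ there for small $\ve$. By Lemma \ref{curv} and \eqref{pq}, the first derivatives of $K(p,q)$ are $O(\ve^{-3})$. Hence there is $\eta_0>0$, independent of $\eta$ and $\ve$, such that $K(p,q)\ge k/\ve^2$ on the part of the strip where $s,|v|\le\eta_0\ve$.

Take $\eta\le\eta_0$. Integrating \eqref{m} in $v$ gives
\[
\partial_s\big(m(s,T)-m(s,-T)\big)\ge\frac{2k\eta_0}\ve-C-\frac{C\eta}\ve\ge\frac{k\eta_0}\ve ,
\]
once $\eta$ is fixed small enough and $\ve$ is small. Also $m(0,T)=m(0,-T)$, because $q'=0$ on $s=0$.

On the lines $v=\pm T$ we have $q=\pm\nabla r_N+O(\ve)$. This holds at $s=0$, and the $s$-derivatives of $q$ and $\nabla r_N$ are bounded there. Therefore
\[
\partial_s\big(r_N(s,T)+r_N(s,-T)\big)=m(s,T)-m(s,-T)+O(\ve)\ge k\eta_0\,s/\ve-O(\ve).
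\]
Put $\ell_\pm=r_N(s_1,\pm T)-T$ and $\ell=(\ell_++\ell_-)/2$. Integrating in $s$ and using \eqref{firstvar}, we obtain
\begin{equation}\label{defect}
\ell\ge c_1\ve,\qquad c_1:=k\eta_0\eta^2/8 .
\end{equation}
Thus the piece $|v|\le T$ of the string is now too short to reach $N$ from both of its ends. We also have $\ell_\pm\le r_N(s_1,0)\le2\ve$. Together with $\ell>0$, this gives $|\ell_\pm|\le2\ve$.

\emph{Step 3: the string escapes.} For $s_1\le s\le s_1+T/2$, continue $c$ along the flow of $\nabla r_N$, and solve the characteristic problem again. The Lipschitz bounds, applied from the line $v=-T$ and from the corner $(s_1,T)$, give
\[
r_N(s,v)\ge(s-s_1)-v+\ell_-,\qquad r_N(s,v)\ge v-(s-s_1)+\ell_+ .
\]
With $v_1=(\ell_--\ell_+)/2$, these combine to
\begin{equation}\label{barrier}
r\ge r_N\ge|(s-s_1)-(v-v_1)|+\ell .
\end{equation}
So the string stays away from $N$ and exists on the whole rectangle. Moreover $|v_1|\le2\ve$ and $r(s_1,v_1)\le4\ve$.

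Apply Lemma \ref{mono} with
\[
\lambda=8\ve/c_1,\qquad a=s-s_1+\lambda,\qquad b=v-v_1+\lambda ,
\]
and with a fixed small $\tau$. Its hypothesis holds because $c_1\le2$. We have $G(\lambda,\lambda)\le16\ve^2/\lambda^2=c_1^2/4$. By \eqref{defect} and \eqref{barrier}, each of $G(\lambda+\tau,\lambda)$ and $G(\lambda,\lambda+\tau)$ is at least
\[
\frac{2\tau\ell}{(\lambda+\tau)\lambda}\ge\frac{c_1^2}4\,\frac\tau{\lambda+\tau}.
\]
Letting $\ve\to0$, we conclude that
\begin{equation}\label{escape}
\liminf_{\ve\to0}\,r(s_1+\tau,\tau)^2\ge\tau^2\big(c_1^2/4-C\tau\big).
\end{equation}
We fix $\tau<T/4$ so that the right-hand side is positive.

\emph{Step 4: the initial data.} Choose smooth nondecreasing functions $\chi$ and $\varphi$ as follows. The function $\chi$ is $0$ for $u\le0$ and $1$ for $u\ge T/8$. The function $\varphi$ is $0$ for $u\le T/8$, and $\varphi(T/2)=T/4$. On the rectangle $[-3T/2,T/2]\times[-T,T]$ define
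\begin{gather*}
X_\ve(u,v)=\begin{cases}\gamma_\ve(v+\psi(u)),&u\le0,\\ X\big(\eta\ve\chi(u)+\varphi(u),v\big),&u\ge0,\end{cases}\\
X'_\ve(u,v)=\gamma_\ve\big(v+\psi(u)-\varphi(u)\big).
\end{gather*}
The reparametrizations are constant to infinite order at the junctions $u=0$ and $u=T/8$. So both maps are smooth orbifold strings.

Let $X_*=\gamma(v+\psi(u)-\varphi(u))$. Clearly $X'_\ve\to X_*$ in $C^\infty$, and so does $X_\ve$ for $u\le0$. On the line $v=-T$ we also have $X_\ve\to X_*$ in $C^\infty$, since the push has length $\eta\ve$ and is spread over a fixed $u$-interval. The map $X_*$ takes values in $M_0$ for $v\le-T/2$. By continuous dependence, $X_\ve\to X_*$ in $C^\infty$ on that part of the rectangle too.

The segment $u+v=-T/2$ lies in the union of the regions $u\le0$ and $v\le-T/2$. On it, $v+\psi-\varphi\le-T/4$, so $X_*$ is regular there. Thus the Cauchy data of both families on this segment are regular and converge to those of $X_*$.

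Take $\zeta_*=(u_*,\tau)$ with $\varphi(u_*)=\tau$. Its past meets the segment in an interior interval, so we can close up the data to loops as in the proof of Proposition \ref{blowup}. Then $X'_\ve(\zeta_*)=\gamma_\ve(0)\to x_0$, while $X_\ve(\zeta_*)=X(s_1+\tau,\tau)$ obeys \eqref{escape}.
\end{proof}

\subsection{The orbifold criterion}

Collecting the results of Sections \ref{positive} and \ref{negative}, we arrive at the main theorem.

\begin{theorem}\label{main}
Let $\cF$ be a singular Riemannian foliation of a complete Riemannian manifold $(M,g)$, and let $H$ be a closed basic $3$-form. The following are equivalent:
\begin{enumerate}
\item[(a)] the local leaf spaces of $\cF$ are Riemannian orbifolds, that is, $M=\Mo$;
\item[(b)] the string evolution is deterministic in the sense of Definition \ref{def}.
\end{enumerate}
For any basic gauging of $\cF$, they are also equivalent to:
\begin{enumerate}
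\item[(c)] for every regular datum, the field equations of \eqref{action} have a smooth solution $(X,A)$ on all of $\Sigma$.
\end{enumerate}
If the leaves are closed, then (a) says that $Q$ is a Riemannian orbifold, and in (b) one may replace maps to $M$ by maps to $Q$.
\end{theorem}

\begin{proof}
Proposition \ref{orbifold} shows that (a) implies (b) and (c). If (a) fails, Proposition \ref{fork} contradicts (b) and Proposition \ref{blowup} contradicts (c). For closed leaves and small $U$, the function $r$ is the distance in $Q$ to the leaf of $x_0$. So the two limits in Proposition \ref{fork} already differ in $Q$.
\end{proof}

The data in Proposition \ref{fork} converge within the regular part of $Q$, and the strings $X_\ve$ and $X'_\ve$ never leave the orbifold part. The failure of (b) therefore affects every classical theory that agrees with the usual one on the orbifold part, whatever it prescribes at the remaining points.

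The Virasoro constraints do not remove the failure. On the rectangle of Step 4, add the time coordinate $X^0=v+\int|p|\,\dd u$. This turns both families into strings in the space-time $(\R\times M,-(\dd X^0)^2+g)$ that satisfy these constraints. Their initial data still have a common $C^\infty$ limit.

\section{Examples}\label{examples}

\subsection{Basic gaugings}

\textbf{1.} For a representation $V$ of a compact connected group, condition (a) holds exactly when the representation is polar \cite{LT}, and polar representations are classified \cite{Da}. So strings propagate globally on $\R^n/SO(n)$, which contains the toy model of \cite{CDJS}, and on $\mathfrak g/\mathrm{Ad}\,G$. They do not on $\C^n/U(1)$ with the diagonal action and $n\ge2$.

\textbf{2.} Strata of codimension at most two in $Q$ always consist of orbifold points \cite{LT}. So (a) holds whenever $\dim Q\le2$. The cone $\C^2/U(1)$ shows that it can fail in dimension three.

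\textbf{3.} The octonionic Hopf foliation of $\R^{16}$ is not given by a group of isometries. Its leaf space is the cone over an $8$-sphere of radius $\frac12$, which is not flat. By Theorem \ref{main} the string evolution on it is not deterministic.

\subsection{The effect of flux along the leaves}

For $\alpha\ne0$ the orbifold condition is neither necessary nor sufficient for smooth solvability.

\textbf{4.} In the $G/K$ WZW model with $G$ compact, $\sigma_+$ and $\sigma_-$ are multiples of the right- and left-invariant vector fields generated by the Lie algebra of $K$. So $\sigma$ is injective and Theorem \ref{constant} applies. For $G=SU(3)$ and $K=\{\mathrm{diag}(e^{i\theta},e^{i\theta},e^{-2i\theta})\}$, the leaf space has the singularity $\R^4\times\C^2/U(1)$ at the identity. With $H=0$ and $\alpha=0$ this foliation violates (b) and (c). With the WZW flux, all Cauchy data have global smooth solutions. Theorem \ref{constant} gives the same conclusion for every gauging by a subbundle of $TM\oplus T^*M$ over a complete manifold.

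\textbf{5.} Gauge the rotations of $\R^2$ by minimal coupling, with $B=b\,\dd x\wedge\dd y$ and $b\ne0$. In polar coordinates $\alpha=b\,r\,\dd r$, so the rank of $\sigma$ drops at the origin. The constraints \eqref{constraints} give
\[
A_u=\partial_u\varphi+b\,\partial_u\log r,\qquad A_v=\partial_v\varphi-b\,\partial_v\log r .
\]
The reduced Lagrangian is $(1+b^2)\,\partial_ur\,\partial_vr$. For the solution $r=1-t$, the gauge-invariant field strength is $F=2b/(1-t)^2$. It blows up although $Q$ is an orbifold.

\medskip

Two questions remain open. We have not classified the gaugings in which $\alpha\neq0$ and the rank of $\sigma$ jumps. We also do not know whether generic initial data avoid the non-orbifold points for all time, as their codimension of at least three suggests.

\end{document}
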